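\documentclass[10pt]{article}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\lam}{\lambda}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\def\phi{\varphi}

\begin{document}

\title{Uniqueness for small voltage in the MEMS equation\\ and the topology of the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We examine how the topology of a bounded domain $\Omega\subset\R^N$, $N\ge2$, governs the number of solutions of
$$
\left\{\begin{array}{ll}
-\Delta u=\dfrac{\lam f(x)}{(1-u)^2}&\hbox{in }\Omega\\[2mm]
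0<u<1&\hbox{in }\Omega\\
u=0&\hbox{on }\partial\Omega
\end{array}\right.\eqno (S)_{\lam,f}
$$
when $\lam>0$ is small. In the theory of electrostatic MEMS devices \cite{EGG}, $u$ is the deflection of a membrane, $\lam$ measures the voltage, and the bounded function $f\ge0$, $f\not\equiv0$, is the permittivity profile. Solutions are taken in $C(\bar\Omega)$ and satisfy the equation in the sense of distributions. A minimal solution exists below the pull-in voltage $\lam^*$, and no solution exists above it. Uniqueness for small voltage means that
$$\lam_*=\inf\{\lam>0:\ (S)_{\lam,f}\hbox{ has more than one solution}\}$$
is positive.

\medskip\noindent Guo and Wei \cite{GW1,GW2} obtained $\lam_*>0$ under symmetry assumptions. Esposito and Ghoussoub conjectured that it holds for all $N\ge2$ and all profiles (Conjecture 2 in \cite{EG}). Their results are based on the method of Schaaf \cite{Sc} and involve the number
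$$M(\Omega)=\inf\Big\{\sup_{x\in\Omega,\,|\xi|=1}\langle DX(x)\xi,\xi\rangle:\ X\in C^1(\bar\Omega;\R^N),\ \Div X\equiv1,\ \langle X,\nu\rangle\ge0\hbox{ on }\partial\Omega\Big\}.$$

\noindent{\bf Theorem A \cite{EG}} {\em For a smooth domain $\Omega$, one has $\lam_*>0$ in the following cases:
\begin{enumerate}
\item $N\ge3$, $f=|x|^\alpha$ with $\alpha\ge0$, and $M(\Omega)<\frac12$ (for instance, $\Omega$ star-shaped);
\item $N=2$, $f\equiv1$, and $\Omega$ strictly convex or symmetric.
\end{enumerate}}

\noindent The first case is also stated in \cite{EG} for $N=2$ and $\alpha>0$, but taking the trace of $DX$ shows that $M(\Omega)\ge\frac12$ in the plane. Some condition on $\Omega$ is needed, since Feng and Zhou \cite{FZ} found a second branch of radial solutions on planar annuli. We know of no earlier proof that $\lam_*=0$ in a domain without symmetry. Three questions arise:
\begin{enumerate}
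\item Exactly which planar domains have $\lam_*>0$?
\item Can the profile be arbitrary, as conjectured?
\item For $N\ge3$, is $M(\Omega)<\frac12$ needed, and what kind of topology destroys uniqueness?
\end{enumerate}

\noindent We call a profile {\it admissible} if $\sqrt f\in H^1_{loc}(\Omega)$ and
\begin{equation}\label{adm}
\int_\Omega|\nabla\sqrt f|^2w^2\le C_f\int_\Omega|\nabla w|^2\qquad\hbox{for all }w\in H^1_0(\Omega),
\end{equation}
and we set $[f]=\|f\|_\infty+C_f$. Every nonnegative $f\in C^2(\bar\Omega)$ is admissible, whatever its zero set, if $\Omega$ is smooth or is a simply connected planar domain. Indeed, with $d=\dist(\cdot,\partial\Omega)$, Taylor's formula gives $|\nabla f|\le f/s+Cs$ for $0<s<d$. Hence $|\nabla\sqrt f|\le C/d$, and Hardy's inequality $\int w^2/d^2\le C\int|\nabla w|^2$ holds in these domains \cite{An}. The powers $|x-p|^\alpha$, $\alpha\ge0$, are admissible by the inequalities of Hardy ($N\ge3$) and Sobolev ($N=2$). Products of admissible profiles are admissible.

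\medskip\noindent Our main result, Theorem \ref{dichotomy}, answers the first question: {\em for a finitely connected planar domain and a smooth positive admissible profile, uniqueness for small voltage holds if and only if the domain is simply connected.}

\medskip\noindent Sufficiency is proved in Section 2, for all admissible profiles and with no regularity of $\partial\Omega$. For $f\equiv1$ we obtain $\lam_*\ge c\lam^*$ with an absolute constant $c>0$. In Section 3 we extend Theorem A-(1) to all admissible profiles and to the borderline case of its geometric condition. This covers solid tori in $\R^3$. In Sections 4 and 5 we construct, in any dimension, solutions that quench along a hypersurface as $\lam\to0$. They give $\lam_*=0$ for all the multiply connected domains of Theorem \ref{dichotomy}, and for generic domains with disconnected boundary in $\R^N$. For $N\ge3$ we do not reach a complete characterization; see Remark \ref{open}.

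\medskip\noindent Several ideas come from earlier work. Battaglia \cite{Ba} used the Riemann map to bound the mass of solutions of Liouville and Lane--Emden equations in smooth simply connected domains. For constant $f$, D\'avila, Wang and Wei \cite{DWW} derived interior compactness from stationarity, and a monotonicity formula related to ours appears there. The closest precedent for Section 4 is due to Kowalczyk, Pistoia and Vaira \cite{KPV}. For a sequence of parameters, they built solutions of the Liouville equation that concentrate on a curve in a doubly connected planar domain. Their limiting free boundary problem, studied further in \cite{KPRV}, is the same as ours. The treatment of resonances through approximations of arbitrary order and monotonicity of small eigenvalues goes back to Malchiodi and Montenegro \cite{MM}.

\section{Uniqueness for small voltage in simply connected planar domains}

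Let $r_\Omega$ be the inradius of $\Omega$, and let $\tau_\Omega$ solve $-\Delta\tau_\Omega=1$ with zero boundary values. By \cite{BC}, there is an absolute constant $C$ such that
\begin{equation}\label{torsion}
\|\tau_\Omega\|_\infty\le Cr_\Omega^2\qquad\hbox{for every bounded simply connected }\Omega\subset\R^2.
\end{equation}
We also recall that a superharmonic function with $0\le u\le1$ in $B_{2r}\subset\R^N$ satisfies
\begin{equation}\label{cacc}
\int_{B_r}\big(|\Delta u|+|\nabla u|^2\big)\le Cr^{N-2}.
\end{equation}
This follows by integrating $-\Delta u\ge0$ and $\Delta(1-u)^2\ge2|\nabla u|^2$ against a cut-off function. Our main tool is a compactness property of the Hopf differential $(\partial_zu)^2$.

\begin{proposition}\label{hopf}
Let $D\subsetneq\mathbb C$ be open, and let the continuous functions $0\le u_n<1$ solve $-\Delta u_n=\gamma_n^2(1-u_n)^{-2}$ in $D$, where $\gamma_n\to0$ in $H^1_{loc}$ and in $L^\infty_{loc}$. Along a subsequence, $u_n$ converges locally uniformly, and $(\partial_zu_n)^2$ converges in $L^{3/2}_{loc}$ to a holomorphic function $q$ with $|q(z)|\le C\dist(z,\partial D)^{-2}$.
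\end{proposition}

\begin{proof}
Put $q_n=(\partial_zu_n)^2$ and $b_n=\gamma_n/(1-u_n)$. By (\ref{cacc}), $q_n$ is bounded in $L^1_{loc}$ and $b_n$ is bounded in $L^2_{loc}$. Since $u_n\in W^{2,p}_{loc}$ for all $p<\infty$,
$$\partial_{\bar z}q_n=\tfrac12\,\partial_zu_n\,\Delta u_n=-\tfrac12\,\partial_z(\gamma_nb_n)+b_n\,\partial_z\gamma_n .$$
On a disc $B\Subset D$ we have $\gamma_nb_n\to0$ in $L^2$ and $b_n\partial_z\gamma_n\to0$ in $L^1$. The Beurling transform $\partial_z\partial_{\bar z}^{-1}$ is bounded on $L^2$, and the Cauchy transform $\partial_{\bar z}^{-1}$ is bounded from $L^1(B)$ to $L^{3/2}(B)$. So $q_n$ is the sum of a term that tends to $0$ in $L^{3/2}(B)$ and a holomorphic function that is bounded in $L^1(B)$. This gives the convergence of a subsequence of $q_n$. In particular $\nabla u_n$ is bounded in $L^3_{loc}$, and Morrey's inequality gives the convergence of $u_n$. The bound on $q$ follows from (\ref{cacc}) and the mean value property.
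\end{proof}

\begin{thm}\label{planar}
There is an absolute constant $c_0>0$ with the following property. If $\Omega\subset\R^2$ is a bounded simply connected domain, $f$ is admissible and $\lam\,r_\Omega^2\,[f]\le c_0$, then $(S)_{\lam,f}$ has exactly one solution.
\end{thm}

\begin{proof}
By (\ref{torsion}), for small $c_0$ the map $u\mapsto\lam(-\Delta)^{-1}\big(f(1-u)^{-2}\big)$ is a contraction of $\{u\in C(\bar\Omega):0\le u\le\frac12\}$. It remains to exclude solutions that exceed $\frac12$. Suppose that $u_n$ are such solutions, for data with $\delta_n:=\lam_nr_{\Omega_n}^2[f_n]\to0$.

Transfer the compact set $\{u_n\ge\frac12\}$ to the unit disc by a Riemann map, and let $p$ be a point of largest modulus in its image. The disc $\{|z|\le|p|\}$ lies in a closed horodisc whose boundary passes through $p$. Composing with a M\"obius map, we get a conformal map $\Phi_n$ from $\mathbb H=\{x+iy:y>0\}$ onto $\Omega_n$ such that $\tilde u_n=u_n\circ\Phi_n$ satisfies
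$$\tilde u_n(i)\ge\tfrac12,\qquad\tilde u_n<\tfrac12\quad\hbox{in the strip }\{0<y<1\}.$$
We have $-\Delta\tilde u_n=\gamma_n^2(1-\tilde u_n)^{-2}$ with $\gamma_n=\lam_n^{1/2}|\Phi_n'|\sqrt{f_n\circ\Phi_n}$. Koebe's theorems give $|\Phi_n'|\le Cr_{\Omega_n}/y$ and $|\Phi_n''|\le Cr_{\Omega_n}/y^2$. Both integrals in (\ref{adm}) are conformally invariant, so we may use (\ref{adm}) with a fixed cut-off function $w$ on $\mathbb H$. It follows that $\|\gamma_n\|_{L^\infty(K)}^2+\|\nabla\gamma_n\|_{L^2(K)}^2\le C_K\delta_n$ for compact $K\subset\mathbb H$. Let $u$ and $q$ be the limits given by Proposition \ref{hopf}. Then $u(i)\ge\frac12$ and $|q|\le Cy^{-2}$.

In the strip, $\tilde u_n-4\lam_n\|f_n\|_\infty\,\tau_{\Omega_n}\circ\Phi_n$ is bounded and subharmonic. It is at most $\frac12$ on $y=1$ and tends to $0$ at each real point. The Phragm\'en--Lindel\"of principle and (\ref{torsion}) give $\tilde u_n\le y/2+C\delta_n$ there. Moreover, $\Delta\tilde u_n\to0$ locally uniformly in the strip. Hence, in the strip, $u$ is harmonic, $q=(\partial_zu)^2$, and $0\le u\le y/2$.

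By odd reflection, $u$ extends to a bounded harmonic function on $\{|y|<1\}$. Thus $q$ is bounded for $0<y\le\frac12$ and has real boundary values on $y=0$. By Schwarz reflection, $q$ extends to a bounded entire function, which tends to $0$ as $y\to\infty$. So $q\equiv0$. Then $\nabla\tilde u_n\to0$ in $L^3_{loc}(\mathbb H)$, and $u$ is constant. This contradicts $u(i)\ge\frac12$ and $u\le y/2$.
\end{proof}

\begin{remark}
Let $f\equiv1$. Testing the equation with the first eigenfunction of an inscribed disc gives $\lam^*\le Cr_\Omega^{-2}$. So the threshold in Theorem \ref{planar} has the optimal order, and $\lam_*\ge c\lam^*$ with one constant $c>0$ for all simply connected domains.
\end{remark}

\section{Uniqueness for small voltage under a borderline geometric condition}

The proof of Theorem A-(1) absorbs all errors into a positive multiple of the Dirichlet integral, which the inequality $M(\Omega)<\frac12$ provides. We now do without this term.

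\begin{thm}\label{border}
Let $\Omega\subset\R^N$, $N\ge2$, be smooth and bounded. Assume that some $X_0\in C^1(\bar\Omega;\R^N)$ satisfies
\begin{equation}\label{field}
\langle DX_0\,\xi,\xi\rangle\le\tfrac12(\Div X_0)|\xi|^2\ \hbox{ in $\Omega$ for all }\xi\in\R^N,\qquad\langle X_0,\nu\rangle>0\ \hbox{ a.e. on }\partial\Omega.
\end{equation}
Then $\lam_*>0$ for every admissible profile.
\end{thm}

\begin{proof}
Let $u$ be a solution with $\lam\le1$. Constants will not depend on $u$ or $\lam$. We extend $\nu$ to a smooth field on $\bar\Omega$. For $X\in C^1(\bar\Omega;\R^N)$, multiplying the equation by $\langle X,\nabla u\rangle$ gives the Pohozaev--Pucci--Serrin identity \cite{PS} in the form
\begin{align*}
T(X)&:=\int_\Omega\Big[\tfrac12\Div X\,|\nabla u|^2-\langle DX\nabla u,\nabla u\rangle\Big]+\tfrac12\int_{\partial\Omega}|\nabla u|^2\langle X,\nu\rangle\\
&=-\lam\int_\Omega f\langle X,\nabla u\rangle+\lam\int_\Omega\Div(fX)\frac{u^2}{1-u}.
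\end{align*}
Now $|\Div(fX)|\le C\sqrt f\,(|DX|+|X||\nabla\sqrt f|)$ and $\lam\sqrt f/(1-u)=\lam^{1/2}|\Delta u|^{1/2}$. The Cauchy--Schwarz inequality and (\ref{adm}) with $w=|X|u$ yield
\begin{equation}\label{T}
|T(X)|\le C\lam\int_\Omega|X||\nabla u|+C\lam^{1/2}\Big(\int_\Omega|DX|^2+|X|^2|\nabla u|^2\Big)^{1/2}\Big(\int_{{\rm supp}\,X}u|\Delta u|\Big)^{1/2}.
\end{equation}

\noindent{\it Step 1: the energy is small.} Let $\mathcal E=\int_\Omega|\nabla u|^2=\int_\Omega u|\Delta u|$. Then $\mathcal E\le\int_\Omega|\Delta u|=\int_{\partial\Omega}|\nabla u|$. With $X=\nu$, (\ref{T}) gives $\int_{\partial\Omega}|\nabla u|^2\le C(1+\mathcal E)$. So $\mathcal E$ and $\int_{\partial\Omega}|\nabla u|^2$ are both bounded. With $X=X_0$, it then gives $\int_{\partial\Omega}|\nabla u|^2\langle X_0,\nu\rangle\le C\lam^{1/2}$. For every $s>0$ we obtain
$$\mathcal E\le C\,\big|\{x\in\partial\Omega:\langle X_0,\nu\rangle<s\}\big|^{1/2}+Cs^{-1/2}\lam^{1/4}.$$
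Hence $\mathcal E\to0$ as $\lam\to0$, uniformly over all solutions.

\medskip\noindent{\it Step 2: the energy is small at every scale.} Place the origin at a maximum point of $u$, and extend $u$ by zero. Set $\Theta(r)=r^{2-N}\int_{B_r}|\nabla u|^2$ and $\bar\Theta=\sup_{r>0}\Theta(r)<\infty$. Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$. By the exterior ball condition, $\langle x,\nu\rangle\ge-K|x|^2$ on $\partial\Omega$, with $K=K(\Omega)$. So the field $X=\eta(|x|/r)(x+Kr^2\nu)$, $r\le1$, has $\langle X,\nu\rangle\ge0$. Put $I(r)=r^{2-N}\int\eta(|x|/r)|\nabla u|^2$. Dropping from $T(X)$ the boundary term and the nonnegative term $-\int\frac{|x|}r\eta'\,u_r^2$, we get
$$T(X)\ge-\tfrac12r^{N-1}I'(r)-Cr^{N-1}\bar\Theta.$$
Testing the equation with $u$ times a cut-off function gives $\int_{B_r\cap\Omega}u|\Delta u|\le Cr^{N-2}(1+\bar\Theta)$. Then $|T(X)|\le C\lam^{1/2}r^{N-1}(1+\bar\Theta)$ by (\ref{T}), so that $I'\ge-C(\lam^{1/2}+\bar\Theta)$. Since $\Theta(r/2)\le CI(r)$, integration up to $r_0\le1$ gives $\bar\Theta\le C(r_0)\mathcal E+Cr_0(\lam^{1/2}+\bar\Theta)$. For a fixed small $r_0$ we conclude that $\bar\Theta\le C(\mathcal E+\lam^{1/2})\to0$.

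\medskip\noindent{\it Step 3: $u$ stays away from $1$.} Let $d=\dist(0,\partial\Omega)$. As $u$ vanishes on a fixed fraction of $B_{2d}$, Poincar\'e's inequality gives $d^{-N}\int_{B_d}u^2\le C\bar\Theta$. Rescale $B_d$ to $B_1$. This preserves $[f]$ and replaces $\lam$ by $d^2\lam\le C\lam$, which we again call $\lam$. The function $v=1-u$ solves $\Delta v=\lam fv^{-2}$ in $B_1$, has its minimum $v_0$ at the origin, and is close to $1$ in $H^1(B_1)$. Consider the functional of Weiss type \cite{We}
$$\Psi(r)=r^{\frac32-N}\int_{B_r}|\nabla v|^2-\tfrac14r^{\frac12-N}\int_{\partial B_r}v^2 .$$
For small $\lam$ there is $r_1\in(\frac14,\frac12)$ with $\Psi(r_1)\le-c<0$. Rellich's identity reads
$$\int_{\partial B_r}|\nabla v|^2=\frac{N-2}r\int_{B_r}|\nabla v|^2+2\int_{\partial B_r}v_r^2-\frac2r\int_{B_r}\langle x,\nabla v\rangle\Delta v.$$
Together with $\int_{B_r}|\nabla v|^2\le\int_{\partial B_r}vv_r$, it gives
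$$\Psi'(r)\ge2r^{\frac32-N}\int_{\partial B_r}\Big(v_r-\frac v{4r}\Big)^2+2\lam r^{\frac12-N}\int_{B_r}f\Big\langle x,\nabla\frac1v\Big\rangle\ge-2\lam r^{\frac12-N}\int_{B_r}\frac{\Div(fx)}v .$$
For $r\le\frac12$, both $\int_{B_r}|\nabla\sqrt f|^2$ and $\int_{B_r}\Delta v$ are at most $Cr^{N-2}$, by (\ref{adm}) and (\ref{cacc}). The Cauchy--Schwarz inequality now gives $\Psi'(r)\ge-C\lam^{1/2}r^{-1/2}$. Hence $\Psi\le-c/2$ on $(0,\frac14]$ for small $\lam$. Since $v^2\le v$ and $\Delta v\le C\lam v_0^{-2}$, there is $c_1>0$ such that
$$c_1r^{1/2}\le\frac1{|\partial B_r|}\int_{\partial B_r}v\le v_0+C\lam r^2v_0^{-2}\qquad\hbox{for }r\le\tfrac14 .$$
If $v_0\le c_1/4$, the choice $r=(2v_0/c_1)^2$ gives $1\le C\lam v_0$, which fails for small $\lam$. So all solutions satisfy $u\le1-c_1/4$. The difference $w$ of two solutions then obeys $\|w\|_\infty\le C\lam\|w\|_\infty$, and vanishes for small $\lam$.
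\end{proof}

\begin{remark}\label{torus}
If $M(\Omega)<\frac12$, then (\ref{field}) holds: add a small multiple of $\nu$ to a nearly optimal field. The converse is false. In cylindrical coordinates $(r,\theta,z)$, let $\Omega\subset\R^3$ be a round solid torus with inner equator $\{r=r_0,\ z=0\}$. Take $X_0=(r-r_0)e_r+ze_z$, a field in the spirit of \cite{Pa}. The matrix $DX_0$ is symmetric with eigenvalues $1$, $1$ and $1-r_0/r\in[0,1)$, so (\ref{field}) holds. On the other hand, a field $X$ showing that $M(\Omega)<\frac12$ would have $\langle DXe_\theta,e_\theta\rangle>0$. This is impossible, because on the inner equator $\oint\langle DXe_\theta,e_\theta\rangle=-r_0^{-1}\oint\langle X,\nu\rangle\le0$.
\end{remark}

\section{Solutions quenching along a hypersurface}

When $\partial\Omega$ is disconnected, there are nonconstant harmonic functions $h$ with boundary values $\pm1$. We look for solutions near $1-|h|$.

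\begin{thm}\label{exist}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain that is regular for the Dirichlet problem. Let $h\in C(\bar\Omega)$ be a nonconstant harmonic function with $|h|=1$ on $\partial\Omega$ and $\nabla h\ne0$ on $\Gamma=\{h=0\}$. Let $f\ge0$ be bounded, and smooth and positive near $\Gamma$. Then there is a set $\Sigma\subset(0,1)$ with
$$|\Sigma\cap(0,s)|=O(s^M)\quad\hbox{as }s\to0,\hbox{ for every }M,$$
such that for each $\lam\in(0,1)\setminus\Sigma$, problem $(S)_{\lam,f}$ has a solution with $\|u-(1-|h|)\|_\infty\le\lam^{1/2}$. In particular, $\lam_*=0$.
\end{thm}

\noindent We first show that in the plane a suitable $h$ always exists, which gives the main result.

\begin{thm}\label{dichotomy}
Let $\Omega\subset\R^2$ be a bounded domain whose complement has finitely many components, none of them a point. Let $f\in C^\infty(\Omega)$ be positive and admissible, for instance $f\equiv1$. Then $\lam_*>0$ if and only if $\Omega$ is simply connected.
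\end{thm}

\begin{proof}
In view of Theorem \ref{planar}, we may assume that the complement of $\Omega$ in the Riemann sphere has components $K_1,\dots,K_n$ with $n\ge2$. The domain is regular. Each nonconstant choice of values $\pm1$ on the $K_j$ thus extends to a continuous function on the sphere that is harmonic in $\Omega$. Among these finitely many functions, let $h$ have the least Dirichlet integral.

By the maximum principle, each component of $\{h\ne0\}$ contains some $K_j$. Suppose that $\{h>0\}$ is disconnected, and reverse the sign of $h$ on one of its components. The new function has nonconstant values $\pm1$ on the $K_j$ and the same Dirichlet integral. By unique continuation it is not harmonic in $\Omega$, so Dirichlet's principle contradicts the choice of $h$. Hence $\{h>0\}$ is connected, and likewise $\{h<0\}$.

A critical point $p$ of $h$ on $\{h=0\}$ would be surrounded by at least four sectors of alternating sign. Joining two positive sectors within $\{h>0\}$, we would get a Jordan curve through $p$ that separates two negative sectors. So there is no such point, and Theorem \ref{exist} applies.
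\end{proof}

\begin{remark}
For $N\ge3$, the hypothesis on $h$ holds for an open and dense set of smooth domains with disconnected boundary. Openness is clear. For density, take a small regular value $c>0$ of $h$. By Hopf's lemma, $\{h>2c-1\}$ is a smooth domain close to $\Omega$, and on it $(h-c)/(1-c)$ satisfies the hypothesis.
\end{remark}

\noindent The rest of this section constructs approximate solutions for $v=1-u$. Fix $\delta\in(0,\frac13)$ such that $\nabla h\neq0$, and $f$ is smooth and positive, near the closure of $\mathcal C=\{|h|<3\delta\}$. The flow of $\nabla h/|\nabla h|^2$ gives coordinates $(t,y)\in(-3\delta,3\delta)\times\Gamma$ on $\mathcal C$, with $t=h$. Since $h$ is harmonic, the flow preserves the measure $d\sigma=|\nabla h|\,dS$ on the level sets. Let $J$ be a smooth function on $\Omega$, bounded between positive constants, with $J=|\nabla h|^2$ in $\mathcal C$. In $\mathcal C$ we have
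$$dx=J^{-1}dt\,d\sigma,\qquad|\nabla\phi|^2dx=\big(\phi_t^2+A(\nabla_y\phi,\nabla_y\phi)\big)\,dt\,d\sigma,\qquad J^{-1}\Delta=\partial_t^2+B,$$
where $A(t,y)$ is a smooth positive definite form and $B=\Div_\sigma(A\nabla_y)$. Put $F=f/J$ and $a(y)=F(0,y)$. We must solve $E(v)=0$ with $v=1$ on $\partial\Omega$, where
$$E(v)=J^{-1}\Delta v-\lam Fv^{-2}.$$
Let $\chi=\chi(h)$ be a smooth cut-off function, equal to $1$ for $|h|\le\delta$ and to $0$ for $|h|\ge2\delta$.

\medskip\noindent From now on, $X\lesssim X'$ means that $X\le C|\log\lam|^CX'$ for some $C$ and all small $\lam$. Set $\rho=(h^2+\lam^2)^{1/2}$. A family of functions $w$, depending smoothly on $\lam$, belongs to $S^{k,m}$ if
$$|Dw|\lesssim\lam^k\rho^m$$
for every product $D$, possibly empty, of $\lam\partial_\lam$, $\rho\,\partial_t$ and smooth vector fields on $\Gamma$. The bound is required on each compact subset of $\mathcal C$ and, when $D$ is a power of $\lam\partial_\lam$, on all of $\Omega$. We use the same notation for families defined on a part of $\Omega$. The following rules are direct consequences of the definition.
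\begin{itemize}
\item $S^{k,m}S^{k',m'}\subset S^{k+k',m+m'}$ and $S^{k+1,m-1}\subset S^{k,m}\subset S^{k,m-1}$.
\item $\partial_t$ maps $S^{k,m}$ to $S^{k,m-1}$. If $m\ge-1$, then $\int_0^t$ maps $S^{k,m}$ to $S^{k,m+1}$.
\item Let $\psi,\psi_t\in S^{k,0}$ with $k\ge1$, and write $w^*(t,y)=w(t+\psi(t,y),y)$. If $w\in S^{j,m}$, then $w^*\in S^{j,m}$ and $w^*-w\in S^{j+k,m-1}$. The reason is that a shift of size $\lesssim\lam$ changes $\rho$ by at most a logarithmic factor.
\end{itemize}

\noindent Let $U$ be the even solution of $U''=U^{-2}$ with $U(0)=2$. Then $U'^2=1-2/U$, the function $U$ is comparable to $1+|\tau|$, and $U^{(j)}=O((1+|\tau|)^{1-j})$. Also $U-\tau U'$ grows logarithmically, because its derivative is $-\tau U^{-2}$. Given a shift $\zeta=\zeta(y)\in S^{1,0}$, define
$$\tau=\frac{t-\zeta}{\lam a},\qquad G=\lam a\,U(\tau),\qquad Y=G-(t-\zeta)G_t,\qquad P_0=\frac{2\lam a}{G^3}.$$
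Then $G\in S^{0,1}$, $1/G\in S^{0,-1}$, $Y\in S^{1,0}$, and $\nabla_yG=Y\nabla a/a-G_t\nabla\zeta\in S^{1,0}$. Moreover,
\begin{equation}\label{G}
G_{tt}=Y_{tt}+P_0Y=\frac{\lam a}{G^2}\in S^{1,-2},\qquad1-G_t^2=\frac{2\lam a}G\in S^{1,-1},
\end{equation}
and $G-|t|\in S^{1,0}$ on $\{|t|\ge\delta\}$.

Let $\mathcal A$ be the set of families $v\in C(\bar\Omega)$ such that $v=1$ on $\partial\Omega$, $v-|h|\in S^{1,0}$ on $\{|h|\ge\delta\}$, and $v-G\in S^{1,1}$ in $\mathcal C$ for some $\zeta$. Every $v\in\mathcal A$ satisfies $v\ge c\lam$ and $|v-|h||\lesssim\lam$. In $\mathcal C$, with $P=2\lam Fv^{-3}$, it also satisfies
\begin{equation}\label{v}
1/v\in S^{0,-1},\qquad\nabla_yv,\ v_t-G_t\in S^{1,0},\qquad P\in S^{1,-3},\qquad P-P_0\in S^{1,-2}.
\end{equation}

\begin{proposition}\label{approx}
For every $k\ge1$ there is $v\in\mathcal A$ with $E(v)\in S^{k,-1}$.
\end{proposition}

\begin{proof}
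For $k=1$, take $\zeta=0$ and $v=\chi G+(1-\chi)|h|$. Then $E(v)=BG+\lam(a-F)G^{-2}\in S^{1,-1}$ for $|h|\le\delta$, and $E(v)\in S^{1,0}$ elsewhere.

Now let $v\in\mathcal A$ have $E(v)\in S^{k,-1}$, and write $\equiv$ for equality modulo $S^{k+1,-1}$. Note that $S^{2k+1,-2}\subset S^{2k,-1}\subset S^{k+1,-1}$. By (\ref{v}) and Taylor's formula, in $\mathcal C$ we have
\begin{equation}\label{lin}
E(v+\phi)\equiv E(v)+\phi_{tt}+P_0\phi+B\phi\qquad\hbox{for }\phi\in S^{k,1}.
\end{equation}
We make three corrections.

\medskip\noindent{\it Step 1: an ordinary differential equation.} By (\ref{G}), the functions $G_t\in S^{0,0}$ and $\eta=G-3Y\in S^{0,1}$ solve $\phi_{tt}+P_0\phi=0$, and $G_t\eta_t-\eta G_{tt}=1$. Hence
$$\phi=G_t\int_0^t\eta\,E(v)-\eta\int_0^tG_t\,E(v)\in S^{k,1}$$
solves $\phi_{tt}+P_0\phi=-E(v)$. Replace $v$ by $v+\chi\phi\in\mathcal A$. By (\ref{lin}), we now have $E(v)\equiv e$ for some $e\in S^{k,0}$.

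\medskip\noindent{\it Step 2: moving the hypersurface.} Put $\omega=\chi G_t+(1-\chi)\sgn h$, and solve
$$J^{-1}\Delta\psi=-\omega e\ \hbox{ in }\Omega,\qquad\psi=0\ \hbox{ on }\partial\Omega.$$
We claim that $\psi\in S^{k,0}$ and that $\psi_t,\psi_{tt}\in S^{k,0}$ in $\mathcal C$. The maximum principle gives $|\psi|\lesssim\lam^k$. A vector field on $\Gamma$ commutes with $\partial_t^2+B$ up to an operator of order two. So interior estimates bound all $y$-derivatives of $\psi$ in $W^{2,p}_{loc}(\mathcal C)$, by induction, and hence in $C^1_{loc}(\mathcal C)$. The remaining $t$-derivatives are obtained from $\psi_{tt}=-\omega e-B\psi$. The same argument applies to $(\lam\partial_\lam)^j\psi$, and the claim follows.

Consider $v^*(t,y)=v(t+\psi,y)$ near the support of $\chi$. By the chain rule,
\begin{equation}\label{chain}
E(v^*)=E(v)^*+(v_t)^*(\psi_{tt}+B\psi)+2(v_{tt})^*\psi_t+\lam\frac{F^*-F}{(v^*)^2}+R.
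\end{equation}
The remainder $R$ is the sum of
$$(v_{tt})^*\big(\psi_t^2+A(\nabla_y\psi,\nabla_y\psi)\big)\in S^{2k+1,-2},\qquad2A\big(\nabla_y\psi,(\nabla_yv_t)^*\big)\in S^{k+1,-1},$$
and terms in $S^{k+1,0}$ that come from shifting the coefficients of $B$. Thus $R\equiv0$. We have $E(v)^*\equiv e$, and $(v_t)^*(\psi_{tt}+B\psi)\equiv-G_t\omega e\equiv-e$ by (\ref{G}). So the first two terms in (\ref{chain}) cancel.

Let $\tilde G$ and $\tilde Y$ correspond to the shift $\tilde\zeta=\zeta-\psi(0,\cdot)$. Since $\psi-\psi(0,\cdot)\in S^{k,1}$, we have $v^*-\tilde G\in S^{1,1}$ and $(v_{tt})^*-\lam a\tilde G^{-2}\in S^{1,-1}$. Using $\psi_{tt}\in S^{k,0}$, we get
$$E(v^*)\equiv\frac{\lam a}{\tilde G^2}\Big(2\psi_t+\frac{F_t}a\psi\Big)\equiv\beta\,\frac{\lam a}{\tilde G^2},\qquad\beta(y):=\Big(2\psi_t+\frac{F_t}a\psi\Big)\Big|_{t=0}\in S^{k,0}.$$
For $|h|\ge\delta$ we have $E(v+\psi\sgn h)\equiv e-\omega e\sgn h\equiv0$. For $\delta\le|h|\le2\delta$, the functions $v^*$ and $v+\psi\sgn h$ differ by an element of $S^{k+1,0}$. Therefore
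$$\tilde v=\chi v^*+(1-\chi)(v+\psi\sgn h)$$
belongs to $\mathcal A$, with shift $\tilde\zeta$, and $E(\tilde v)\equiv\chi\beta\lam a\tilde G^{-2}$.

\medskip\noindent{\it Step 3: adjusting the depth.} We have $\chi\beta\tilde Y\in S^{k+1,0}\subset S^{k,1}$. Hence $\tilde v-\chi\beta\tilde Y\in\mathcal A$, and (\ref{G}) and (\ref{lin}) give $E(\tilde v-\chi\beta\tilde Y)\equiv0$. This completes the induction.
\end{proof}

\section{Resonances and existence of the quenching solutions}

Let $v$ be given by Proposition \ref{approx} with $k\ge2$. On $H^1_0(\Omega)$, consider
$$L=-\Delta-W,\qquad W=2\lam fv^{-3},\qquad Q(\phi)=\int_\Omega|\nabla\phi|^2-W\phi^2 .$$
Note that $W\le C\lam^{-2}$. The profile $U$ is unstable, so one has to expect eigenvalues of $L$ to cross zero as $\lam\to0$. The next result shows that all crossings are transversal and go in the same direction.

\begin{proposition}\label{cross}
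Let $\lam$ be small. If $\phi\in H^1_0(\Omega)$ satisfies $L\phi=\mu\phi$, $\|\phi\|_2=1$ and $|\mu|\le\lam$, then $-\int_\Omega\partial_\lam W\,\phi^2\ge1$.
\end{proposition}

\begin{proof}
Put $I=(-\delta,\delta)$ and $\Omega'=\{|h|>\delta\}$. For fixed $y\in\Gamma$, let $q(w)=\int_I(w_t^2-Pw^2)\,dt$. We also write $q$ and $Q$ for the associated bilinear forms. All estimates are uniform in $y$.

\medskip\noindent{\it Step 1: the unstable mode.} The operator $-\partial_\tau^2-2U^{-3}$ on $\R$ has a negative eigenvalue $-\kappa_0$, because its potential is negative. The rest of its spectrum is nonnegative, because the zero-energy solution $U'$ vanishes only once. Hence the only negative eigenvalue of $-\partial_t^2-P_0$ on $\R$ is $-\kappa_0/(\lam a)^2$. Its positive normalized eigenfunction $Z_0$ decays exponentially in $\tau$.

Let $-\kappa$ be the first Dirichlet eigenvalue of $-\partial_t^2-P$ on $I$, and $Z>0$ the normalized eigenfunction. By (\ref{v}), $|P-P_0|\lesssim\lam^{-1}$ and $|\nabla_y^jP|\lesssim\lam^{-2}$, while the spectral gap is of order $\lam^{-2}$. Perturbation theory for a simple eigenvalue \cite{Ka} gives, with norms in $L^2(I)$,
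\begin{equation}\label{Z}
\kappa\ge c\lam^{-2},\qquad\|Z-Z_0\|+\|tZ\|\lesssim\lam,\qquad\|\nabla_yZ\|+\|\nabla_y^2Z\|\lesssim1.
\end{equation}
From $\|Z_t\|^2\le\sup P\le C\lam^{-2}$ we get $Z^2\le C/\lam$. Since $\kappa-P\ge c\lam^{-2}$ for $|t|\ge\delta/2$, comparison gives $|Z_t(\pm\delta)|\le e^{-c/\lam}$.

Differentiating the eigenvalue $-\kappa_0/(\lam a)^2$ in $\lam$, we find $-\int_\R\lam\partial_\lam P_0\,Z_0^2=2\kappa_0/(\lam a)^2$. Since $|\lam\partial_\lam(P-P_0)|\lesssim\lam^{-1}$ and $|\lam\partial_\lam P|\lesssim\lam^{-2}$, it follows from (\ref{Z}) that
\begin{equation}\label{HF}
-\int_I\lam\partial_\lam P\,Z^2\,dt\ge c\lam^{-2}.
\end{equation}

\noindent{\it Step 2: positivity in one dimension.} Fix $\theta>0$. We claim that there is $c_\theta>0$ such that, for small $\lam$ and all $w\in H^1(I)$ with $\int_IwZ=0$,
\begin{equation}\label{fibre}
q(w)+\theta b\ge c_\theta\sup_Iw^2,\qquad\hbox{where }b=w(\delta)^2+w(-\delta)^2 .
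\end{equation}
Since $k\ge2$, we have $v_{tt}-\lam Fv^{-2}=E(v)-Bv\in S^{1,0}$. Differentiating in $t$ gives $v_{ttt}+Pv_t-\lam F_tv^{-2}\in S^{1,-1}$. By (\ref{G}) and (\ref{v}), the function $\xi=v_t-F_t(0,y)Y/a$ therefore satisfies
$$\xi_{tt}+P\xi\in S^{1,-1},\qquad\xi-U'(\tau)\in S^{1,0}.$$
In particular, $\xi_t\ge c/\lam$ for $|\tau|\le1$, and $\xi\sgn\tau\ge c$ for $|\tau|\ge1$. So $\xi$ has a single zero $t_0$ in $I$, and $|\xi|$ is comparable to $\min\{1,|t-t_0|/\lam\}$.

Write $w=w_0+\beta Z$, with $\beta\in\R$ chosen so that $w_0(t_0)=0$. Put $g=w_0/\xi$ and $D=\int_I\xi^2g_t^2$. For $t>t_0$ we have $|\xi(t)|\int_t^\delta\xi^{-2}\le C$, and similarly for $t<t_0$. Integrating $g_t$ from $\pm\delta$, we obtain
\begin{equation}\label{point}
w_0^2\le C|\xi|g^2\le C(D+b)\qquad\hbox{in }I.
\end{equation}
Now integrate by parts on each side of $t_0$. No boundary term arises at $t_0$, because $w_0^2=o(|t-t_0|)$. Using (\ref{point}), $|\xi_t(\pm\delta)|\lesssim\lam$ and $\int_I\lam/\rho\lesssim\lam$, we get
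$$q(w_0)=D+\big[\xi\xi_tg^2\big]_{-\delta}^\delta-\int_I(\xi_{tt}+P\xi)\,\xi g^2\ge D-\lam^{1/2}(D+b).$$
Since $\int_Iw_0Z=-\beta$, it follows that
$$q(w)=q(w_0)+\kappa\beta^2+2\beta\big[Z_tw\big]_{-\delta}^\delta\ge\tfrac12(D+\kappa\beta^2)-2\lam^{1/2}b.$$
Together with (\ref{point}) and $\beta^2Z^2\le C\kappa\beta^2$, this proves (\ref{fibre}).

\medskip\noindent{\it Step 3: positivity in $\Omega$.} Let $w\in H^1_0(\Omega)$. Integrating $\Div\big((|h|-\delta)w^2\nabla|h|\big)$ over $\Omega'$, first for $w\in C_c^\infty(\Omega)$, gives $\int_{\Omega'}w^2|\nabla h|^2\le4\int_{\Omega'}|\nabla w|^2$. This controls $w$ in $H^1(\Omega'\cap\mathcal C)$. The trace theorem, and Poincar\'e's inequality for $(1-\chi)w$, then yield
$$\int_\Gamma b\,d\sigma+\int_{\Omega'}w^2\le C\int_{\Omega'}|\nabla w|^2 .$$
Recall that $W=O(\lam)$ in $\Omega'$, and apply (\ref{fibre}) with a small fixed $\theta$. If $\int_IwZ\,dt=0$ for a.e. $y$, we obtain
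\begin{equation}\label{coer}
Q(w)\ge c\|w\|_*^2,\qquad\|w\|_*^2:=\|w\|_{H^1(\Omega')}^2+\int_{I\times\Gamma}|\nabla_yw|^2\,dt\,d\sigma+\int_\Gamma\sup_Iw^2\,d\sigma .
\end{equation}

\noindent{\it Step 4: $\phi$ is dominated by the unstable mode.} Extend $Z$ by zero, and write $\phi=\alpha(y)Z+w$ with $\alpha=\int_I\phi Z\,dt$. Norms of $\alpha$ are taken in $L^2(\Gamma)$. We have
$$Q(\alpha Z,w)=\int_\Gamma\alpha\big[Z_tw\big]_{-\delta}^\delta\,d\sigma+\int_{I\times\Gamma}A\big(\alpha\nabla_yZ+Z\nabla\alpha,\nabla_yw\big)\,dt\,d\sigma .$$
By Step 1, the boundary term and the term with $\alpha\nabla_yZ$ are $\lesssim\|\alpha\|\|w\|_*$. In the term with $Z\nabla\alpha$ we replace $A(t,y)$ by $A(0,y)$, at a cost $\lesssim\lam\|\nabla\alpha\|\|w\|_*$. By orthogonality, $\int_IZ\nabla_yw\,dt=-\int_Iw\nabla_yZ\,dt$. By (\ref{Z}), the $H^1(\Gamma)$ norm of this expression is $\lesssim\|w\|_*$, so we can move the derivative off $\alpha$ by integrating by parts on $\Gamma$. Altogether,
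$$|Q(\alpha Z,w)|\lesssim\big(\|\alpha\|+\lam\|\nabla\alpha\|\big)\|w\|_* .$$
Since $Q(w)=\mu\int_\Omega\phi w-Q(\alpha Z,w)$, estimate (\ref{coer}) gives $\|w\|_*\lesssim\lam+\|\alpha\|+\lam\|\nabla\alpha\|$. On the other hand, $\int_IP\,dt\lesssim\lam^{-1}$, so that
$$\|\nabla\alpha\|^2\lesssim1+\|\nabla\phi\|_2^2=1+\mu+\int_\Omega W\phi^2\lesssim1+\lam^{-2}\|\alpha\|^2+\lam^{-1}\|w\|_*^2 .$$
Hence $\|w\|_*\lesssim\lam+\|\alpha\|$. As $1=\|\phi\|_2\le C(\|\alpha\|+\|w\|_*)$, we conclude that
\begin{equation}\label{dom}
1\lesssim\|\alpha\|,\qquad\|w\|_*\lesssim\|\alpha\| .
\end{equation}

Finally, expand $\phi^2$ in $-\int_\Omega\lam\partial_\lam W\phi^2$. By (\ref{HF}), the term $\alpha^2Z^2$ contributes at least $c\lam^{-2}\|\alpha\|^2$. We have $|\lam\partial_\lam P|\lesssim\lam^{-2}$ and $\int_I|\lam\partial_\lam P|\,dt\lesssim\lam^{-1}$, and $|\lam\partial_\lam W|\lesssim\lam$ in $\Omega'$. So the other terms are
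$$\lesssim\lam^{-3/2}\|\alpha\|\|w\|_*+\lam^{-1}\|w\|_*^2$$
in absolute value. The proposition now follows from (\ref{dom}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $\Sigma$ be the set of $\lam\in(0,1)$ for which no solution as in the statement exists. Fix an integer $K>N$, put $p=K+2N$, and take $v$ from Proposition \ref{approx} with $k=2p+6$. Let $s$ be small and $\lam\in[s/2,s]$.

The eigenvalues $\mu_j(\lam)$ of $L$ are Lipschitz functions of $\lam$. By first order perturbation theory \cite{Ka}, for a.e. $\lam$ we have $\mu_j'=-\int_\Omega\partial_\lam W\phi^2$ for some normalized eigenfunction $\phi$ of $\mu_j$. Proposition \ref{cross} shows that $\mu_j'\ge1$ a.e. on $\{|\mu_j|\le s/2\}$. So $\{\lam:|\mu_j(\lam)|\le s^K\}$ is an interval of length at most $2s^K$. Since $\mu_j\ge cj^{2/N}-Cs^{-2}$, this interval is empty unless $j\le Cs^{-N}$. Outside a subset of $[s/2,s]$ of measure at most $Cs^{K-N}$, we thus have $\|L^{-1}\|_{L^2\to L^2}\le\lam^{-K}$.

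Fix such a $\lam$. If $L\phi=g$ with $g$ bounded, then $\phi=(-\Delta)^{-1}(W\phi+g)$. The operator $(-\Delta)^{-1}$ maps $L^{r}$ to $L^{r'}$ whenever $1/r-1/r'\le1/N$. After at most $N$ iterations we get $\|\phi\|_\infty\le C\lam^{-p}\|g\|_\infty$. As $\Omega$ is regular, $\phi$ is continuous on $\bar\Omega$ and vanishes on $\partial\Omega$. The equation $E(v+\phi)=0$ reads
$$\phi=L^{-1}\big(JE(v)-\mathcal N(\phi)\big),\qquad\mathcal N(\phi)=\lam f\Big[\frac1{(v+\phi)^2}-\frac1{v^2}+\frac{2\phi}{v^3}\Big].$$
Since $v\ge c\lam$, the map $\mathcal N$ has Lipschitz constant $C\lam^{p+1}$ on the ball $\|\phi\|_\infty\le\lam^{p+4}$. Also $\|L^{-1}(JE(v))\|_\infty\lesssim\lam^{k-1-p}=\lam^{p+5}$. So the right-hand side is a contraction of this ball, and has a fixed point $\phi$.

The function $u=1-v-\phi$ is less than $1$, and is positive by the maximum principle. It solves $(S)_{\lam,f}$, and $|u-(1-|h|)|\lesssim\lam$. Hence $|\Sigma\cap[s/2,s]|\le Cs^{K-N}$. Since $K$ is arbitrary, summing over dyadic intervals gives the bound on $\Sigma$. For all small $\lam$ the contraction principle also gives a solution of size $O(\lam)$, and therefore $\lam_*=0$.
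\end{proof}

\begin{remark}\label{open}
We do not know whether $\Sigma$ really accumulates at $0$. This does not affect Theorem \ref{dichotomy}. For $N\ge3$, simple connectivity is not the right criterion: with $f\equiv1$ in $\R^3$, a round solid torus has $\lam_*>0$ and a spherical shell has $\lam_*=0$. Two kinds of smooth domains remain undecided when $N\ge3$. The first have connected boundary but carry no field satisfying (\ref{field}). The second are the nongeneric domains with disconnected boundary in which $0$ is a critical value of every nonconstant harmonic function with boundary values $\pm1$.
\end{remark}

\end{document}
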